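# Dirac gluino mediation at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two loop threshold corrections that a heavy Dirac gluino and its scalar partners induce in all light scalar masses. The result is in closed form for arbitrary sgluon and pseudosgluon masses, and includes the strong, Yukawa and electroweak terms. It takes the supersoft mass formula of Fox, Nelson and Weiner to next-to-leading order. In the minimal model, at fixed running gluino mass and $\alpha_s=0.08$, the squared squark pole mass rises by 24%. We also obtain the three loop QCD logarithms in the Higgs mass parameter, and a two loop lower bound on the fine tuning at fixed stop mass.

## 1 Introduction

A Dirac gluino can be several times heavier than the squarks at little cost in fine tuning, because its contribution to scalar masses is finite [1]. It also suppresses squark production at the LHC [2]. The spectrum follows from the one loop formula of Fox, Nelson and Weiner [1],

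$$\delta_i=\frac{C_i\,g^2}{4\pi^2}\,m_D^2\,\ln\frac{m_\phi^2}{m_D^2}. \tag{1.1}$$

Here $m_D$ is the Dirac mass, $m_\phi$ is the mass of the CP-even sgluon, and $C_i$ is the colour Casimir of the light scalar. Busbridge [3] built this threshold into a spectrum generator, and found that it lowers the tuning of constrained models by up to a factor of two or three. Two things limit the accuracy of such studies:

- Eq. (1.1) is the *leading* term in the squark mass. The first correction to the spectrum therefore requires the threshold at two loops, whatever the order of the renormalisation group equations (RGEs).
- The Higgs soft mass first appears at two loops. One loop matching does not fix the scale that cuts off its logarithm, which is usually taken to be $m_D$ [3,4].

Later work has concentrated on the Higgs sector, where two loop corrections are known [5,6]. In particular, the $O(\alpha_t\alpha_s)$ effective potential of [6] contains the Higgs entry of our result. Effective theories without the gluino have been matched at one loop [7,8]. Two loop thresholds are known for heavy scalars with light gauginos [9,10], and ordinary gauge mediation is known at next-to-leading order (NLO) [11]. Two loop scalar self-energies in a general theory are available as sums over generic diagrams [12,13]. To our knowledge they have not been evaluated for the supersoft threshold, and the correction to (1.1) has not been given.

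We will derive:

- the complete two loop threshold for every light scalar, eqs. (2.3)–(2.6);
- the squark pole mass at NLO, eq. (4.3);
- the Higgs mass parameter with its three loop QCD logarithms, eq. (5.3), and a bound on the tuning, eq. (5.4).

## 2 Dirac gluino mediation

### 2.1 Overview

We take a simple gauge group with coupling $g$ and adjoint Casimir $C_A$. The light chiral multiplets $(\tilde q_i,q_i)$ have Casimirs $C_i$, total Dynkin index $T$, and superpotential $\frac16h_{ijj'}\Phi_i\Phi_j\Phi_{j'}$. They may be charged under further anomaly-free gauge factors with light gauginos. In the model of [3], $C_A=3$, $T=6$, and $C_i=C_F=4/3$ for squarks.

The adjoint multiplet contains a scalar $(\phi+i\sigma)/\sqrt2$ and a fermion $\psi$. It has no superpotential couplings, and its masses conserve CP. With $J^a=\sum_i\tilde q_i^\dagger T^a\tilde q_i$, eliminating the auxiliary field gives

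$$\begin{aligned}-\mathcal L\supset{}&\tfrac12m_\phi^2\phi^2+\tfrac12m_\sigma^2\sigma^2+2g\,m_D\,\phi^aJ^a+\tfrac12g^2\big(J^a+f^{abc}\phi^b\sigma^c\big)^2\\
&+\Big\{\lambda^a\big[m_D-g(\phi-i\sigma)^bT^b_{\rm adj}\big]_{ac}\psi^c+\sqrt2\,g\,(\tilde q^\dagger T^aq)\lambda^a+\text{h.c.}\Big\}.\end{aligned}\tag{2.1}$$

In terms of the adjoint soft mass $m_A^2$ and bilinear $B$, we have $m_\phi^2=m_A^2+4m_D^2+B$ and $m_\sigma^2=m_A^2-B$. We define

$$a=\frac{g^2}{16\pi^2},\qquad r=\frac1\rho=\frac{m_\phi^2}{m_D^2},\qquad u=\frac{m_\sigma^2}{m_D^2},\qquad \ell=\ln r,\qquad \zeta_2=\frac{\pi^2}6, \tag{2.2}$$

so that $\delta_i=4aC_im_D^2\ell$. The breaking is purely supersoft when $m_A^2=0$, that is when $r+u=4$. The minimal model has $(r,u)=(4,0)$.

We allow light soft masses $\hat m_i^2$ and a Majorana gluino mass $M_3$, and count $\hat m_i^2\sim|M_3|^2\sim a\,m_D^2$.

### 2.2 Two loop threshold corrections at the Dirac gluino mass

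Let $m_i^2$ be the scalar mass in the theory with the gluino and sgluons removed. All parameters are in the $\overline{\rm DR}'$ scheme [14] at $\mu=m_D$, and those on the right-hand side belong to the full theory. Up to terms of three loop order in the above counting,

$$\boxed{\begin{aligned}m_i^2={}&\hat m_i^2+\delta_i+aC_i\big[(4\rho\ell-6\rho-1)\,\hat m_i^2-2|M_3|^2\big]\\
&+4a^2C_i\,m_D^2\,\big(Tf_T+C_if_C+C_Af_A\big)-4a_i'\,\delta_i\\
&+\frac1{32\pi^2}\sum_{j,j'}|h_{ijj'}|^2\Big[2\delta_i-\frac\ell2\,(\delta_i+\delta_j+\delta_{j'})\Big].\end{aligned}}\tag{2.3}$$

Here $a_i'=\sum_bg_b^2C_b(i)/16\pi^2$ runs over the other gauge factors. Flavour off-diagonal entries follow by replacing $|h_{ijj'}|^2$ with $h^*_{ijj'}h_{i'jj'}$. The three functions are

$$f_T=2-8\rho-4(1-\rho)\ell+\ell^2, \tag{2.4}$$

$$f_C=2\rho-1-(5+4\rho)\ell+(4\rho-1)\ell^2+2\zeta_2\,\rho(\rho-6)-2(1-\rho)^2\,\mathrm{Li}_2(1-r), \tag{2.5}$$

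$$\begin{aligned}4f_A={}&2(r+u)-28+80\rho+(44-32\rho)\ell+2(r-4)\ell^2-4\zeta_2(1-3\rho)\\
&+2u\ln^2u+4\rho u(\ln u-1)-\tfrac12u\ln^2(u/r)+(r-u)\,\mathrm{Li}_2(1-u/r)\\
&-2\rho(r-1)^2(r-2)\,\mathrm{Li}_2(1-r)-2(1-u)^2\,\mathrm{Li}_2(1-u)\\
&+2(4-r)(r+4\rho-8\rho^2)\,\Phi(r)+2u(2-u)\,\Phi(u),\end{aligned}\tag{2.6}$$

where

$$\Phi(c)=-c\int_0^1\frac{\ln t\;dt}{(1-t)^2+ct}. \tag{2.7}$$

For $c<4$ this is $2\sqrt{c/(4-c)}\;\mathrm{Cl}_2\big(2\arcsin(\sqrt c/2)\big)$. The limit $u\to0$ is smooth, so (2.3) also covers a light pseudosgluon.

## 3 Calculation

### 3.1 Setup

We use Euclidean momenta and dimensional reduction with $d=4-2\epsilon$. We set $m_D=\mu=1$ and write $n=1-2\epsilon$. The measure is normalised so that

$$A_c=\int_k\frac1{k^2+c}=-\frac{c^{1-\epsilon}}{\epsilon(1-\epsilon)},$$

which is equivalent to modified minimal subtraction.

Let $p^2+\Pi(p^2)$ be the inverse scalar propagator. Matching requires only the hard region [15], in which integrands are expanded in $p$ and the light masses, and scaleless integrals vanish. The bare effective mass is then

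$$m^2_{i,\rm bare}=\frac{\Pi(0)}{1+\Pi'(0)}. \tag{3.1}$$

We set $\hat m_i^2=M_3=0$ until section 3.5.

We choose Landau gauge, where a cubic gluon vertex on an external leg vanishes at $p=0$. The $D$-term quartic and sgluon exchange combine into one kernel,

$$\mathcal D(k)=1-\frac4{k^2+r}.$$

At one loop, $\Pi(0)=aC_iM_1$ and $\Pi'(0)=aC_iZ$, with

$$M_1=\int_k\Delta(k)=\frac{4(1-r^{-\epsilon})}{\epsilon(1-\epsilon)},\qquad \Delta(k)=\frac3{k^2}-\frac4{k^2+1}+\frac{\mathcal D(k)}{k^2}, \tag{3.2}$$

$$Z=\frac4{2-\epsilon}\Big[\frac1\epsilon+\frac{\rho\,r^{-\epsilon}}{1-\epsilon}\Big]. \tag{3.3}$$

The combination $\Delta$ is the one familiar from general gauge mediation [16], and $M_1\to4\ell$ reproduces (1.1). Eq. (3.3) is the $k^2$ coefficient of $\Pi_q/C_i$ below.

Define the bubbles

$$B_{bc}=\int_{k'}\frac1{(k'^2+b)((k-k')^2+c)},\qquad B^V_{bc}=\frac1{k^2}\int_{k'}\frac{k\cdot k'}{(k'^2+b)((k-k')^2+c)}.$$

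We need the following one loop self-energies, each with a factor $a$ removed:

$$\begin{aligned}
\Pi_q&=C_i\big[-(d-1)k^2B_{00}-4B_{r0}-2A_1+2(k^2+1)B_{10}\big],\\
\Sigma_q&=C_i\big[\epsilon B_{00}+2B^V_{10}\big],\\
\Pi_g&=C_A\Big[\sum_{c=r,u}\big(2A_c+\tfrac12(k^2+4c)B_{cc}\big)-8A_1+4(k^2-2)B_{11}\Big],\\
\Sigma_V&=C_A\big[2\epsilon B^V_{10}+B^V_{1r}+B^V_{1u}\big],\qquad \Sigma_S=C_A\big[3B_{10}-B_{1r}+B_{1u}\big],\\
\Pi_\phi&=C_A\big[(d-1)\big((r-k^2)B_{r0}+A_r\big)+A_u-4A_1+2(k^2+4)B_{11}\big].
\end{aligned}\tag{3.4}$$

$\Pi_q$, $\Sigma_q$ and $\Pi_\phi$ belong to the squark, quark and sgluon. $\Pi_g$ is the heavy part of the gluon polarisation, traced over all four components. The gluino inverse propagator is $i\gamma\cdot k\,(1+a\Sigma_V)+1+a\Sigma_S$. Terms with an explicit $\epsilon$ in $\Sigma_q$ and $\Sigma_V$ come from $\epsilon$-scalars.

### 3.2 Strong diagrams

The two external legs either meet at one four-point vertex, or end on separate vertices. In the second case each vertex is a sgluon trilinear, a gluino Yukawa coupling or a four-point vertex. Several topologies drop out:

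- Crossed gluino lines are forbidden by the R-symmetry.
- There is no $\phi\phi\sigma$ vertex, since $f^{abc}\phi^a\phi^b=0$, and no sgluon–gluon–gluon vertex.
- Tadpoles carrying an adjoint index vanish, and diagrams without a heavy line are scaleless.

This leaves $\Pi^{(2)}(0)=a^2C_i\sum_{s=1}^{11}P_s$, with the $P_s$ given below.

**Corrections to the gauge multiplet.** Light matter adds $aTB_{00}$ to the kinetic term of $\lambda$, and shifts $\mathcal D$ by $-aTB_{00}\mathcal D^2$. Adjoint loops correct the gluon, gluino and sgluon lines, and give a $\phi\sigma\tilde q$ sunset:

$$\begin{aligned}
P_1&=T\int_kB_{00}\Big[\frac{4k^2}{(k^2+1)^2}-\frac{\mathcal D^2}{k^2}\Big],&
P_2&=-\int_k\frac{\Pi_g}{k^4},\\
P_3&=-4\int_k\frac{(1-k^2)\Sigma_V-2\Sigma_S}{(k^2+1)^2},&
P_4&=4\int_k\frac{\Pi_\phi}{k^2(k^2+r)^2},\\
P_5&=-C_A\int_k\frac{B_{ru}}{k^2}.
\end{aligned}\tag{3.5}$$

**Corrections to the light line.**

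$$P_6=-\int_k\frac{\mathcal D\,\Pi_q}{k^4},\qquad P_7=4\int_k\frac{\Sigma_q}{k^2+1}. \tag{3.6}$$

**Vertex corrections.** Put $N=4[k^2k'^2-(k\cdot k')^2]/(k-k')^4$. Then

$$\begin{aligned}
P_8&=-\Big(C_i-\frac{C_A}2\Big)\int_{k,k'}\frac{\mathcal D(k)\mathcal D(k')}{k^2k'^2(k-k')^2},\\
P_9&=-2C_A\int_{k,k'}\frac{N}{k^2k'^2(k^2+r)(k'^2+r)},\\
P_{10}&=C_A\int_{k,k'}\frac{N-6(k^2k'^2+k\cdot k')/(k-k')^2}{k^2k'^2(k^2+1)(k'^2+1)},\\
P_{11}&=-8C_A\int_{k,k'}\frac{k'\cdot(2k'+k)}{k^2(k^2+r)\,k'^2(k'^2+1)((k+k')^2+1)}.
\end{aligned}\tag{3.7}$$

$P_8$ has two crossed $\mathcal D$ lines. In $P_9$ a gluon joins the sgluon to the squark, and in $P_{10}$ it joins the gluino to the quark. Both have colour factor $C_A/2$. The numerator of $P_{10}$ is the gluon propagator contracted with the trace

$$-2k^2k'^2\delta_{\mu\nu}+2\big(k_\mu k'_\nu+k_\nu k'_\mu-\delta_{\mu\nu}\,k\cdot k'\big).$$

$P_{11}$ is the fermion triangle correcting either of the two sgluon trilinears. Its sign and size are easily seen for constant backgrounds. The fermion loop is then $-2\int\mathrm{tr}\ln(k'^2+\mathcal M\mathcal M^\dagger)$, where (2.1) gives

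$$(\mathcal M\mathcal M^\dagger)_{ab}=\big[(1-g\,\phi\cdot T_{\rm adj})^2\big]_{ab}+2g^2\,\tilde q^\dagger T^aT^b\tilde q.$$

The term linear in $\phi$ multiplies the trilinear by $1+2aC_A\int(k'^2+1)^{-2}$. At sgluon momentum $k$, the Dirac trace replaces $2k'^2$ by $k'\cdot(2k'+k)$.

### 3.3 Reduction

Let $I_{bcc'}$ be the two loop vacuum integral with squared masses $b,c,c'$. Write $U_c=I_{c00}$ and $V_c=I_{cc0}$, and let a prime denote the derivative with respect to the first mass. Partial fractions and the identities of appendix A give, exactly in $\epsilon$,

$$\begin{aligned}
P_1/T={}&8(1-\epsilon)U_1-8\rho(1-4\epsilon\rho)U_r,\\
P_2/C_A={}&-\frac{3-2\epsilon}{2(1+2\epsilon)}(V_r+V_u)-\frac{16\epsilon}{1+2\epsilon}V_1,\\
P_3/C_A={}&4\epsilon U_1+\Big[\frac{8\epsilon n}{1-\epsilon}-12n\Big]V_1+2A_1A_r-2nA_1A_u+2(1-r)I_{01r}\\
&+2(r+2n)I_{11r}+2(1-u)I_{01u}+2uI_{11u}-4uI'_{11u},\\
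P_4/C_A={}&4\rho(3-2\epsilon)\Big[U_r-\frac{\epsilon V_r}{1-\epsilon}\Big]+16(1+2\epsilon)\rho^2V_1-4\epsilon\rho^2A_rA_u\\
&-16n\rho^2A_1A_r-8\rho\big[n+2(1+2\epsilon)\rho\big]I_{11r},\\
P_5/C_A={}&-I_{0ru},\\
P_6/C_i={}&-4\big[(1-\epsilon)(1-4\rho)+2\rho^2\big]U_1+16\rho\big[1-\epsilon+2\epsilon\rho\big]U_r\\
&-16\rho^2V_r-8\rho^2A_1A_r-8\rho(1-\rho)I_{01r},\\
P_7/C_i={}&-4(1-\epsilon)U_1+\frac{4V_1}{1-\epsilon},\\
P_8={}&-\big(C_i-\tfrac12C_A\big)\big[8\rho(1-4\rho)U_r+16\rho^2V_r\big],\\
P_9/C_A={}&2\rho(3-2\epsilon)\Big[\frac{V_r}{1-\epsilon}-2U_r\Big],\\
P_{10}/C_A={}&-4\epsilon U_1+\Big[\frac{2\epsilon}{1-\epsilon}-6\Big]V_1,\\
P_{11}/C_A={}&4\rho U_1-16\rho V_1-4\rho A_1A_r+4(1-\rho)I_{01r}+4(4\rho-1)I_{11r}.
\end{aligned}\tag{3.8}$$

No coefficient is singular at $\epsilon=0$. We may therefore substitute $I_{bcc'}=\frac12(V_b+V_c+V_{c'})+F(b,c,c')$, with $F$ the finite function in (A.4). Writing $\sum_sP_s=TP_T+C_iP_C+C_AP_A$, we find, up to $O(\epsilon)$,

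$$\begin{aligned}
P_T={}&4(1-\epsilon)V_1-4\rho(1-4\epsilon\rho)V_r,\\
P_C={}&4\Big[\frac{\epsilon(2-\epsilon)}{1-\epsilon}+n\rho\Big]V_1-4\rho\big[2\epsilon+(3-4\epsilon)\rho\big]V_r-8\rho^2A_1A_r+\mathcal F_C,\\
P_A={}&\big[-14+10\epsilon+26\epsilon^2-8n\rho+r-(1-4\epsilon)u\big]V_1\\
&+\big[1-8\epsilon^2+(10-2\epsilon-2\epsilon^2)\rho-8(1+2\epsilon)\rho^2\big]V_r-(1-4\epsilon+8\epsilon^2)V_u\\
&+(2-4\rho-16n\rho^2)A_1A_r-2nA_1A_u-4\epsilon\rho^2A_rA_u+\mathcal F_A.
\end{aligned}\tag{3.9}$$

The finite pieces are

$$\begin{aligned}
\mathcal F_C={}&8\zeta_2\rho(\rho-6)-8\rho(1-\rho)F(0,1,r),\\
\mathcal F_A={}&-4\zeta_2(1-3\rho)-2(r-3+2\rho)F(0,1,r)+2(r+4\rho-8\rho^2)F(1,1,r)\\
&-F(0,r,u)+2(1-u)F(0,1,u)+2uF(1,1,u)-4u\,\Phi(u).
\end{aligned}\tag{3.10}$$

### 3.4 Renormalisation

At one loop each bare parameter is $X+\dot X/\epsilon$, where $\dot X=dX/d\ln\mu^2$. In the full theory [3,17],

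$$\frac{\dot{g^2}}{g^2}=a(T-2C_A),\qquad \dot{m_D^2}=a(T-4C_A),\qquad \dot{m_\phi^2}=a\big[4T+C_A(u-r-12)\big]. \tag{3.11}$$

In the effective theory, sgluon exchange has multiplied the $D$-term quartic by $\mathcal D(0)=1-4\rho$. The gluon and quartic loops then give

$$\dot{m_i^2}=aC_i\,[-3+(1-4\rho)]\,m_i^2=-aC_i(2+4\rho)\,m_i^2. \tag{3.12}$$

We insert these counterterms in the $d$-dimensional one loop term, and expand the denominator of (3.1). This adds $a^2C_i(TK_T+C_iK_C+C_AK_A)$, with

$$\begin{aligned}
K_T&=\frac1\epsilon\Big[2M_1+\frac{16\rho\,r^{-\epsilon}-4}{1-\epsilon}\Big],\qquad
K_C=M_1\Big[\frac{2+4\rho}\epsilon-Z\Big],\\
K_A&=\frac1\epsilon\Big[-6M_1+\frac{16+4\rho(u-r-12)\,r^{-\epsilon}}{1-\epsilon}\Big].
\end{aligned}\tag{3.13}$$

Expanding in $\epsilon$, with $V_c$ from (A.1), gives

$$\begin{aligned}
P_T+K_T={}&4\big[2-8\rho-4(1-\rho)\ell+\ell^2\big],\\
P_C+K_C={}&4\big[-1-5\ell+\rho(2-4\ell+3\ell^2)\big]+\mathcal F_C,\\
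P_A+K_A={}&-\frac2\epsilon(r+u-4)+r(2\ell-\ell^2)+u(2\ln u+\ln^2u)+4\rho u(\ln u-1)\\
&-20+44\ell-10\ell^2+\rho(80-32\ell+8\ell^2)+\mathcal F_A.
\end{aligned}\tag{3.14}$$

The first two lines are $4f_T$ and $4f_C$. The one remaining pole is local and proportional to $r+u-4=2m_A^2$. It is removed by the two loop counterterm of $\hat m_i^2$.

Finally we convert to $\overline{\rm DR}'$, which is defined by $m^2_{\overline{\rm DR}'}=m^2_{\overline{\rm DR}}-2aC_im_\epsilon^2$ [14,18]. Take the $\epsilon$-scalar mass $m_\epsilon^2$ to vanish in the full theory at $\mu=1$. The heavy loops contribute $aC_A(A_r+A_u-4A_1)$ to it, so in the effective theory

$$m_\epsilon^2=aC_A\big[r(\ell-1)+u(\ln u-1)+4\big]. \tag{3.15}$$

We therefore subtract twice this bracket from the last entry of (3.14). Inserting (A.5) then gives $4f_A$ as in (2.6).

### 3.5 The remaining terms

The next two contributions involve only one integral,

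$$X=\int_k\Delta\,B_{00}=4(\rho U_r-U_1)=\frac{2(1-r^{-2\epsilon})}{\epsilon^2(1-\epsilon)\,n}.$$

**Yukawa couplings.** In units of $a|h_{ijj'}|^2/32\pi^2$ there are four classes of diagram.

1. Yukawa self-energies on the light line of (3.2) give $C_i\int B_{00}\,[4/(k^2+1)-\mathcal D/k^2]$.
2. The sunset with one $F$-term and one $\mathcal D$ vertex gives $2C_i\int B_{00}\,\mathcal D/k^2$. Here gauge invariance of $h$ gives $T_i\cdot(T_j+T_{j'})=-C_i$.
3. The loop of one gluino and three light fermions, crossed by a scalar, gives $-8C_i\int B_{00}/(k^2+1)$.
4. Heavy self-energies on the scalar and fermion lines of the Yukawa loop give $-(C_j+C_{j'})\int_kk^2\Delta(k)\int_{k'}k'^{-4}(k-k')^{-2}$.

The first three sum to $C_iX$. By (A.2), the fourth equals $n(C_j+C_{j'})X$. The effective theory counterterm is $-(C_i+C_j+C_{j'})M_1/\epsilon$. Since

$$nX-\frac{M_1}\epsilon=-\frac{2(1-r^{-\epsilon})^2}{\epsilon^2(1-\epsilon)}\to-2\ell^2,\qquad (1-n)X\to8\ell,$$

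we obtain the last line of (2.3).

**Other gauge factors.** These enter $P_6$, $P_7$ and $P_8$, with one of the two gauge multiplets massless. In units of $a\,a_i'\,C_i$:

- $P_6$ gives $4n\rho U_r$ when the outer line is heavy, and $4n\rho U_r-4(1-\epsilon)U_1$ when the inner line is heavy.
- $P_7$ gives $4(1+\epsilon)U_1$ and $8\epsilon U_1$ in the same two cases.
- $P_8$ gives $-8\rho U_r$.

The sum is $-4\epsilon X\to-16\ell$, which is the term $-4a'_i\delta_i$. The hypercharge $D$-term tadpole is proportional to the mixed anomaly, and so vanishes.

**Light soft terms.** These are needed only at one loop. Expanding the squark propagator in $\hat m_i^2$, and using (3.1) and (3.12), gives the coefficient

$$4\rho^2A_r-Z+\frac{2+4\rho}\epsilon\to4\rho\ell-6\rho-1.$$

Expanding the gluino propagator in $|M_3|^2$ gives $4\int k^2/(k^2+1)^3=4/\epsilon-2$. The usual one loop counterterm removes the pole. Terms odd in $m_D$ are excluded because the sign of the adjoint superfield is arbitrary. This completes the derivation of (2.3).

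### 3.6 Checks

**Divergences.** All double poles cancel in (3.14), as do all single poles containing $\ell$, $\ln u$ or $\rho$. This tests the relative weights of the diagrams for every $r$ and $u$.

The surviving pole implies $\dot{\hat m}{}_i^2=8a^2C_iC_Am_A^2$ in $\overline{\rm DR}$. Using $\dot m{}_\epsilon^2=2aC_Am_A^2$, this becomes $4a^2C_iC_Am_A^2$ in $\overline{\rm DR}'$. For squarks it is $\mu\,d\hat m^2/d\mu=32a^2m_A^2$, the known two loop term [3].

**Heavy scalars.** For $r=u\to\infty$, eq. (2.6) gives

$$4f_A\to-4r\Big(\frac{\pi^2}3-2-\ln r\Big).$$

This reproduces eq. (13) of Agashe and Graesser [9], including its constant, for a heavy scalar of Dynkin index $C_A$. (Their $\ln4\pi-\gamma$ is absorbed by modified subtraction.)

**Gluino loop.** The gluino part of $P_2$, together with its share of (3.15), has finite part $8C_A$. This agrees with two Weyl fermions in eq. (3.29) of [12], and tests the treatment of the $\epsilon$-scalars.

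## 4 Spectra

We now specialise to the model of [3]. Table 1 evaluates (2.4)–(2.6) at three purely supersoft points.

| $(r,u)$ | $f_T$ | $f_C$ | $f_A$ | $6f_T+\frac43f_C+3f_A$ |
|---|---|---|---|---|
| $(4,0)$ | $-2.237$ | $-11.365$ | $17.251$ | $23.18$ |
| $(2,2)$ | $-2.906$ | $-13.007$ | $14.443$ | $8.55$ |
| $(1,3)$ | $-6$ | $-15.449$ | $14.746$ | $-12.36$ |

*Table 1: The two loop functions along the line $r+u=4$.*

**Minimal model.** At $(r,u)=(4,0)$, with $\ell=\ln4$,

$$6f_T+\tfrac43f_C+3f_A=6\ell^2+\ell-\tfrac23-\tfrac{37}{12}\zeta_2-\tfrac{33}4\,\mathrm{Li}_2(-3). \tag{4.1}$$

**Pole mass.** The strong one loop correction in the effective theory comes from the gluon and the reduced quartic. Using eq. (3.6) of [12] for the gluon loop, the pole mass $M$ is

$$M^2=m^2\big\{1+aC_F\,[\,7-3L+(1-4\rho)(L-1)\,]\big\},\qquad L=\ln\frac{m^2}{m_D^2}. \tag{4.2}$$

Its logarithm is the running (3.12). This is of the same order as the two loop threshold, and is absent from the effective theory RGEs listed in [3].

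For the minimal model with $\hat m^2=M_3=0$, the strong terms combine to give

$$M^2=\delta\,\Big[1+\frac{\alpha_s}{4\pi}\Big(26.05+4\ln\frac{m_D^2}{\delta}\Big)\Big],\qquad \delta=\frac{4\alpha_s}{3\pi}\,m_D^2\ln4. \tag{4.3}$$

Take $\alpha_s(m_D)=0.08$. The threshold adds 10.6% to $M^2$, and (4.2) adds 13.7%. For a running mass $m_D=10$ TeV, the squark mass moves from 2.17 TeV to 2.42 TeV. By comparison, (3.11) shows that changing $\mu$ by a factor of two moves $\delta$ by only about 5%.

**Colour breaking boundary.** Eq. (1.1) vanishes at $m_\phi=m_D$, where the two loop term becomes the leading one. By the last row of table 1, the squarks are tachyonic there if the breaking is purely supersoft. The boundary $m^2=0$ lies at $\ell\simeq12.4\,a$, which is $m_\phi\simeq1.04\,m_D$ for $\alpha_s=0.08$.

## 5 Electroweak symmetry breaking and fine tuning

We consider the coefficient $\delta m_{H_u}^2$ of $|H_u|^2$ in the effective potential. We work to first order in $y_t^2$, with $\hat m_i^2=M_3=A_t=0$ and without electroweak gauge couplings. The two stops then share the pole mass $M$. There are three ingredients.

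**Threshold.** Eq. (2.3) gives $m_{H_u}^2(m_D)=-3y_t^2\,\ell\,\delta/16\pi^2$. This is the result of running from $\sqrt{m_Dm_\phi}$ down to $m_D$.

**Higgs–stop quartic.** A Higgs background gives the top and the stop a common mass. The stop mass is corrected by the coefficient of $\hat m_i^2$ in (2.3). Expanding the top propagator in the gluino loop adds $-4aC_FA_1=4aC_F(1/\epsilon+1)$, whose pole is cancelled by the counterterm of $y_t^2$. The effective quartic is thus

$$\lambda=y_t^2\big[1+aC_F(3-6\rho+4\rho\ell)\big]. \tag{5.1}$$

**Stop loops.** Each stop contributes

$$\frac{3\lambda\,m^2}{16\pi^2}\Big\{L-1+aC_F\big[-12+11L-3L^2+(1-4\rho)L(L-1)\big]\Big\}. \tag{5.2}$$

The gluon term is eq. (3.33) of [12], and the last term is the insertion of the reduced quartic.

We add these contributions and eliminate $m^2$ and $\delta$ in favour of $M^2$, using (2.3) and (4.2). The double logarithms cancel, leaving

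$$\delta m_{H_u}^2=-\frac{3y_t^2M^2}{8\pi^2}\Big\{1+\ln\frac{m_Dm_\phi}{M^2}+aC_F\big[7-6\rho-(1-2\rho)\ell\big]\ln\frac{m_D^2}{M^2}+O(a)\Big\}. \tag{5.3}$$

The omitted $O(a)$ term contains no $\ln(m_D^2/M^2)$. The first two terms agree with the light stop limit of eqs. (3.20) and (3.22) of [6]. The third term, together with the NLO relation between $M$ and $m_D$, fixes all logarithmically enhanced three loop terms of order $\alpha_t\alpha_s^2$.

At large $\tan\beta$, the Barbieri–Giudice measure [19] used in [3] is $\Delta_{m_D}=4|\delta m_{H_u}^2|/m_Z^2$ at leading order. Here the sgluon masses are scaled together with $m_D$.

With one loop matching at $m_D$, the braces in (5.3) would be $1+\ln(m_D^2/M^2)$. For the minimal model with $\alpha_s=0.08$, the two loop threshold raises this from 4.06 to 4.75. The sensitivity to $m_D$ at fixed stop mass therefore grows by 17%.

One loop matching at $m_D$ also suggests that this sensitivity keeps falling as the sgluon is made heavier. It does not. At leading order $M^2=4aC_Fm_D^2\ell$, and so

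$$\frac{m_Dm_\phi}{M^2}=\frac{e^{\ell/2}}{4aC_F\,\ell}\ \ge\ \frac{e}{8aC_F}\qquad(\ell>0),$$

with equality at $\ell=2$. Hence, at two loop order and whenever (1.1) dominates the stop mass,

$$\Delta_{m_D}\ \ge\ \frac{3y_t^2}{2\pi^2}\,\frac{M^2}{m_Z^2}\Big[2+\ln\frac{3\pi}{8\alpha_s}\Big]. \tag{5.4}$$

The bound is attained at $m_\phi=e\,m_D$. For $\alpha_s=0.08$ the bracket is 4.69, so the minimal model is already within 2% of the optimum.

## 6 Conclusions

We have extended the threshold that defines Dirac gluino mediation from one loop to two. Eq. (2.3) holds for any simple gauge group, light matter content and sgluon masses, and can replace the one loop step in a spectrum generator. For the model of [3] we find:

- In the minimal model the squarks are about 12% heavier than (1.1) predicts, at fixed running $m_D$ and $\alpha_s=0.08$.
- With purely supersoft breaking, equal gluino and sgluon masses give tachyonic squarks.
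- The Higgs logarithm is cut off at $\sqrt{m_Dm_\phi}$. This places the floor (5.4) under the tuning at fixed stop mass.

We have not repeated the parameter scans of [3]. Two further extensions remain:

- A Majorana mass comparable to $m_D$, or CP violation in the sgluon sector, requires additional diagrams.
- The full NLO Higgs mass parameter needs the three loop constant in (5.3) and the terms of order $y_t^4$.

## A Vacuum integrals

We define

$$I_{bcc'}=\int_{k,k'}\frac1{(k^2+b)(k'^2+c)((k-k')^2+c')}.$$

The standard results below are taken from [18,20]. The one-scale integral is

$$V_c=-\frac{c^{1-2\epsilon}}{\epsilon^2(1-\epsilon)\,n},\qquad A_c^2=-\frac{n\,c\,V_c}{1-\epsilon}. \tag{A.1}$$

Raised massless propagators and the Landau gauge numerator are removed with

$$\begin{gathered}\int_{k'}\frac{k^2}{k'^4(k-k')^2}=-nB_{00},\qquad \int_k\frac{B_{c0}}{k^4}=\frac{nU_c}c,\qquad \int_k\frac{B_{cc}}{k^4}=\frac{nV_c}{2c(1+2\epsilon)},\\
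\int_{k'}\frac N{k'^2+c}=2(d-1)k^2B^V_{c0}=(d-1)\big[(k^2-c)B_{c0}-A_c\big].\end{gathered}\tag{A.2}$$

Raised massive propagators are removed by dimensional analysis and integration by parts:

$$(c-4)I'_{11c}=-nI_{11c}+(1-\epsilon)A_1(A_1-A_c),\qquad c\,\partial_cI_{11c}=nI_{11c}-2I'_{11c}. \tag{A.3}$$

Up to $O(\epsilon)$,

$$I_{bcc'}=\tfrac12(V_b+V_c+V_{c'})+F(b,c,c'),\qquad I'_{11c}=\tfrac n2V_1+\Phi(c). \tag{A.4}$$

The symmetric function $F$ is the renormalised integral $I$ of [18], minus $-\frac12c\ln^2c+2c\ln c-\frac52c$ for each of its arguments. The cases we need are

$$\begin{gathered}F(0,b,c)=(c-b)\,\mathrm{Li}_2\Big(1-\frac cb\Big)+\frac c2\ln^2\frac cb,\qquad F(0,0,c)=-\zeta_2\,c,\\
F(1,1,c)=\frac c2\ln^2c+(4-c)\,\Phi(c).\end{gathered}\tag{A.5}$$

## References

1. P. J. Fox, A. E. Nelson and N. Weiner, hep-ph/0206096.
2. G. D. Kribs and A. Martin, arXiv:1203.4821.
3. D. Busbridge, *Constrained Dirac gluino mediation*, arXiv:1408.4605.
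4. E. Hardy, arXiv:1306.1534.
5. P. Diessner, J. Kalinowski, W. Kotlarski and D. Stöckinger, arXiv:1504.05386.
6. J. Braathen, M. D. Goodsell and P. Slavich, arXiv:1606.09213.
7. J. Aebischer, A. Crivellin, C. Greub and Y. Yamada, arXiv:1703.08061.
8. M. Krämer, B. Summ and A. Voigt, arXiv:1908.04798.
9. K. Agashe and M. Graesser, hep-ph/9801446.
10. C. Tamarit, arXiv:1206.6140.
11. N. Arkani-Hamed, G. F. Giudice, M. A. Luty and R. Rattazzi, hep-ph/9803290.
12. S. P. Martin, hep-ph/0502168.
13. M. D. Goodsell and S. Paßehr, arXiv:1910.02094.
14. I. Jack, D. R. T. Jones, S. P. Martin, M. T. Vaughn and Y. Yamada, hep-ph/9407291.
15. M. Beneke and V. A. Smirnov, hep-ph/9711391.
16. P. Meade, N. Seiberg and D. Shih, arXiv:0801.3278.
17. M. D. Goodsell, arXiv:1206.6697.
18. S. P. Martin, hep-ph/0111209.
19. R. Barbieri and G. F. Giudice, Nucl. Phys. B306 (1988) 63.
20. C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B387 (1992) 373; A. I. Davydychev and J. B. Tausk, Nucl. Phys. B397 (1993) 123.
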